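# The Bollobás–Nikiforov inequality for many eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph with $m$ edges and clique number $\omega$, and let $s_k$ be the sum of the squares of its $k$ largest positive adjacency eigenvalues. The Bollobás–Nikiforov conjecture, now a theorem, states that $s_2\le(1-1/\omega)2m$. Elphick, Linz and Wocjan conjectured that the same bound holds for $s_\omega$. We disprove their conjecture and find the correct inequality for $k$ eigenvalues. For all graphs and all $k$,
$$s_k\le\Big(1-\frac1{\omega+Ck}\Big)2m,$$
where $C$ is an absolute constant, and the term $Ck$ is best possible up to the value of $C$. In particular, the conjectured bound fails for a fixed number of eigenvalues and every large $\omega$, and it holds with $(1+o(1))\omega$ in place of $\omega$ exactly when $k=o(\omega)$.

## 1. Introduction

Let $G$ be a graph with $n$ vertices, $m\ge1$ edges, clique number $\omega$, and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Write $x_+=\max(x,0)$ and
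$$s_k(G)=\sum_{i\le\min(k,n)}(\lambda_i)_+^2,\qquad R_k(G)=\frac{2m}{2m-s_k(G)}.$$
Thus $R_k(G)\le R$ means that $s_k(G)\le(1-1/R)2m$. For $r\ge2$, let $R(k,r)$ be the supremum of $R_k(G)$ over graphs with clique number $r$. It is nondecreasing in $k$, and balanced complete $r$-partite graphs show that $R(k,r)\ge r$.

### Previous results

Nikiforov's spectral Turán theorem [17] says that $R(1,r)=r$. Bollobás and Nikiforov [3] conjectured that $R(2,r)=r$. Their inequality was proved for triangle-free graphs by Lin, Ning and Wu [13], for regular graphs by Zhang [20], and in full in 2026 by Coutinho, Liu, Spier, Tang and Zhang [4]. See [19] for the equality cases and for a localized version due to Shaik.

Elphick, Linz and Wocjan [8] proposed the following extension. It is Conjecture 4 in the survey [14].

**Conjecture (Elphick–Linz–Wocjan).** *Every graph satisfies $s_\omega(G)\le(1-1/\omega)2m$. Equivalently, $R(k,r)=r$ for all $k\le r$.*

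The other conjecture in [8], that $\sqrt{s_n}\le(1-1/\omega)n$, was recently proved by Liu, Tang and Zhang [15].

For $k\ge3$ much less was known. Ando and Lin [2] proved $R_k(G)\le\chi(G)$, and Coutinho, Spier and Zhang [5] replaced $\chi$ by the vector chromatic number. Neither parameter is bounded in terms of $\omega$. Kumar and Pragada [12] treated graphs with few triangles. For arbitrary graphs, the bound in [5] on rank-restricted vector chromatic numbers gives
$$R(k,r)\le 2^{\binom{k+1}2-1}\,r .$$
To my knowledge, even $R(3,r)=(1+o(1))r$ was not known.

### New results

**Theorem 1.** *For every graph $G$ with $m\ge1$ edges and every $k\ge1$,*
$$s_k(G)\le\Big(1-\frac1{\omega(G)+10^6k}\Big)2m .$$

**Theorem 2.** *Let $k_0=2\cdot10^{15}$. For all integers $k\ge k_0$ and $r\ge10^{-10}k$ there is a connected graph $G$ with clique number $r$ and*
$$s_k(G)>\Big(1-\frac1{r+10^{-12}k}\Big)2m .$$
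*In particular, the Elphick–Linz–Wocjan conjecture is false for every clique number $r\ge k_0$, and the first $k_0$ eigenvalues already violate it.*

Together the two theorems give
$$R(k,r)=r+\Theta(k)\qquad\text{uniformly for }k_0\le k\le r .$$
Hence, if $r\to\infty$ and $k=k(r)$, then $R(k,r)=(1+o(1))r$ if and only if $k=o(r)$. Likewise, $R(k,r)=r+O(1)$ if and only if $k=O(1)$. The constants have not been optimized.

The proof of Theorem 1 also gives an inverse theorem, with no assumption on density or clique number.

**Theorem 3.** *If $s_k(G)\ge(1-\varepsilon)2m$, where $0<\varepsilon\le1$, then $G$ can be turned into a vertex-disjoint union of cliques by adding and deleting at most $1000\sqrt{k\varepsilon}\,m$ edges.*

The order $\sqrt{k\varepsilon}$ is best possible, as shown in Section 4.

### Methods

For Theorem 1 we compare a low-rank positive semidefinite matrix with a completely positive matrix and apply the Motzkin–Straus inequality. This strategy comes from [5]. The new ingredient is a rounding theorem (Theorem 5), in which the loss is controlled by the distance to the nearest $0/1$ matrix.

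The proof of the rounding theorem uses the ranks of Schur products, as does the absolute bound for spherical codes [6]. It also uses a weighted form of the pivot argument of Ailon, Charikar and Newman [1]. Schur products were used to find large cliques, under different spectral hypotheses, in [11].

For Theorem 2 we start from generalized quadrangles, whose very unequal positive and negative square energies were noted in [7]. We glue randomly labelled copies of one along the lines of an affine plane. This keeps the spectral imbalance but destroys the large independent sets. The gluing is modelled on the Steiner construction of equiangular tight frames [9, 10].

## 2. Preliminaries

For real matrices, write $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$, $\|X\|^2=\langle X,X\rangle$ and $\Sigma(X)=\sum_{i,j}X_{ij}$. Sums over $i,j$ run over ordered pairs, including $i=j$. The Euclidean norm of a vector is $|v|$, the all-ones matrix is $J$, and PSD means symmetric positive semidefinite.

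We use three standard facts.

* If $Y$ and $Z$ are PSD, then their entrywise product $Y\circ Z$ is PSD and has rank at most $\operatorname{rank}Y\cdot\operatorname{rank}Z$.
* For symmetric $Y$ and $Z$ with eigenvalues in decreasing order, $\langle Y,Z\rangle\le\sum_i\lambda_i(Y)\lambda_i(Z)$. We call this the *trace inequality*.
* (Motzkin–Straus [16].) If $A$ is the adjacency matrix of a graph with clique number $\omega$, and $x\ge0$, then
$$\sum_{i,j}(1-A_{ij})x_ix_j\ge\frac1\omega\Big(\sum_ix_i\Big)^2.\tag{1}$$

Let $u_i$ be orthonormal eigenvectors of $A$ for the eigenvalues $\lambda_i$, and put $A_k=\sum_{i\le\min(k,n)}(\lambda_i)_+u_iu_i^T$. Then $\|A\|^2=2m$ and $\|A_k\|^2=\langle A,A_k\rangle=s_k$.

**Lemma 4.** *$R_k(G)$ is the maximum of $\|X\|^2/\|X-A\|^2$ over PSD matrices $X$ of rank at most $k$.*

*Proof.* For such $X$, the trace inequality and Cauchy–Schwarz give $\langle A,X\rangle\le\sqrt{s_k}\,\|X\|$. Therefore
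$$\|X-A\|^2\ge\|X\|^2-2\sqrt{s_k}\,\|X\|+2m=\Big(1-\frac{s_k}{2m}\Big)\|X\|^2+\Big(\sqrt{2m}-\sqrt{\frac{s_k}{2m}}\,\|X\|\Big)^2.\tag{2}$$
For $X=(2m/s_k)A_k$, equality holds and the last square vanishes. ∎

## 3. Rounding a low-rank PSD matrix

A *cluster matrix* is a sum $M=\sum_a x_ax_a^T$, possibly empty, where the vectors $x_a\in[0,1]^n$ have pairwise disjoint supports.

**Theorem 5.** *Let $X$ be an $n\times n$ PSD matrix of rank at most $k$. Let $B$ be the $0/1$ matrix with $B_{ij}=1$ exactly when $X_{ij}>1/2$, and put $\rho=\|X-B\|$. There is a cluster matrix $M$ such that*
$$M_{ij}\le(2X_{ij}-1)_+\quad\text{for all }i,j,\qquad\text{and}\qquad\Sigma(M)\ge\|X\|^2-950\sqrt k\,\rho\,\|X\| .$$

We represent $X$ as a Gram matrix, show that shrinking its vectors into the unit ball costs little, and then cluster the shrunken vectors.

### 3.1. Notation

Put $E=X-B$ and $\eta=\sqrt k\,\rho\|X\|$. Since $B$ is a nearest $0/1$ matrix to $X$, we have $\rho\le\|X\|$. Hence
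$$\Sigma(B)=\|B\|^2\le(\|X\|+\rho)^2\le\|X\|^2+3\eta.\tag{3}$$

Write $X_{ij}=\langle v_i,v_j\rangle$ with $v_i\in\mathbb R^k$, and let $S=\sum_iv_iv_i^T$. Then $\|S\|=\|X\|$. Define
$$L_i=|v_i|^2,\qquad \delta_i=v_i^TSv_i=\sum_jX_{ij}^2,\qquad\sigma_i=|Sv_i|,\qquad\mathcal L=\{i:L_i>1\}.$$
For $i\in\mathcal L$ we have $\delta_i\ge L_i^2>0$, so $\sigma_i>0$.

Let $c_i=1/\max(1,|v_i|)$ and $C=\operatorname{diag}(c_i)$, and put
$$Q=CXC,\qquad F=C(X\circ X-X)C .$$
The matrix $Q$ is the Gram matrix of vectors in the unit ball, so $|Q_{ij}|\le1$. We have
$$F_{ij}=Q_{ij}(X_{ij}-1)=X_{ij}(Q_{ij}-c_ic_j).$$
Using the first expression when $B_{ij}=1$ and the second when $B_{ij}=0$, we get
$$|F_{ij}|\le2|E_{ij}|.\tag{4}$$

### 3.2. Shrinking the long vectors

**Lemma 6.** $\displaystyle\sum_{i\in\mathcal L}\delta_i\,(1-1/L_i)\le26\eta$.

*Proof.* Let $\theta_1\ge\dots\ge\theta_k\ge0$ be the eigenvalues of $S$. For $t\ge0$, let $P_t$ be the orthogonal projection onto the sum of the eigenspaces of $S$ with eigenvalue greater than $t$, and let $h(t)$ be its rank. For $i\in\mathcal L$ define
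$$y_i(t)=|P_tv_i|^2,\qquad\psi_i(t)=\Big(2y_i(t)-\frac{y_i(t)^2}{L_i}-1\Big)_+,\qquad\Psi_i=\int_0^\infty\psi_i(t)\,dt .$$
The lemma follows at once from these three inequalities:
$$\sum_{i\in\mathcal L}\Psi_i\le2\eta,\tag{5}$$
$$\sum_{i\in\mathcal L}(\sigma_i-\delta_i)\le2\eta,\tag{6}$$
$$\delta_i(1-1/L_i)\le9\Psi_i+4(\sigma_i-\delta_i)\qquad(i\in\mathcal L).\tag{7}$$

*Proof of (5).* Let $f_1\ge f_2\ge\cdots$ be the positive eigenvalues of $F$, followed by zeros. Fix $t$. Let $Y$ and $Z$ be the Gram matrices of the vectors $P_tv_i$ and $(I-P_t)v_i$, respectively. Then $X=Y+Z$, so
$$X\circ X=Y\circ(Y+2Z)+Z\circ Z .$$
The matrix $Y+2Z$ is the Gram matrix of the vectors $P_tv_i+\sqrt2(I-P_t)v_i\in\mathbb R^k$. Hence
$$N=C\big(Y\circ(Y+2Z)\big)C$$
is PSD of rank at most $kh(t)$. Moreover, $F-(N-Q)=C(Z\circ Z)C$ is PSD. For $i\in\mathcal L$ we have $N_{ii}=2y_i(t)-y_i(t)^2/L_i$ and $Q_{ii}=1$.

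Let $T=\{i\in\mathcal L:\psi_i(t)>0\}$. Let $\Pi$ be the orthogonal projection onto the range of the principal submatrix $N[T]$, viewed as a subspace of $\mathbb R^T\subseteq\mathbb R^n$. Then $\langle N,\Pi\rangle=\operatorname{tr}N[T]$ and $\langle Q,\Pi\rangle\le\operatorname{tr}Q[T]$. Since $\Pi$ has rank at most $kh(t)$, the trace inequality gives
$$\sum_{i\in\mathcal L}\psi_i(t)=\operatorname{tr}N[T]-\operatorname{tr}Q[T]\le\langle N-Q,\Pi\rangle\le\langle F,\Pi\rangle\le\sum_{j\le kh(t)}f_j .$$
For $j\le k^2$, the condition $j\le kh(t)$ is equivalent to $t<\theta_{\lceil j/k\rceil}$. Integrating over $t$, and then using Cauchy–Schwarz and (4), we obtain
$$\sum_{i\in\mathcal L}\Psi_i\le\sum_{j=1}^{k^2}f_j\,\theta_{\lceil j/k\rceil}\le\|F\|\sqrt k\,\|S\|\le2\eta .$$

*Proof of (6).* Put $p_i=Sv_i/\sigma_i$ for $i\in\mathcal L$, and $p_i=v_i$ otherwise. Then $|p_i|=\min(1,|v_i|)$. So the Gram matrix $U$ of the $p_i$ satisfies $U_{ij}\le1$ and
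$$\|U\|\le\operatorname{tr}U\le\operatorname{tr}X\le\sqrt k\,\|X\| .$$
Let $V=\sum_iv_ip_i^T$. By (3),
$$\|V\|^2=\langle X,U\rangle=\langle B,U\rangle+\langle E,U\rangle\le\Sigma(B)+\rho\|U\|\le\|X\|^2+4\eta .$$
Since $\sum_i\delta_i=\|X\|^2$, it follows that
$$\|X\|^2+\sum_{i\in\mathcal L}(\sigma_i-\delta_i)=\sum_iv_i^TSp_i=\langle S,V\rangle\le\tfrac12\big(\|S\|^2+\|V\|^2\big)\le\|X\|^2+2\eta .$$

*Proof of (7).* Fix $i\in\mathcal L$ and drop the subscript. Expanding $v$ in an eigenbasis of $S$ gives
$$\int_0^\infty y(t)\,dt=\delta,\qquad\int_0^\infty2t\,y(t)\,dt=\sigma^2 .$$
Let $w(t)=(1-t/\sigma)_+$, so that $0\le w\le1$ and $\int_0^\infty w=\sigma/2$. Since $y\ge0$, we have $\int_0^\infty wy\ge\int_0^\infty(1-t/\sigma)y=\delta-\sigma/2$. Hence
$$\int_0^\infty w\,(1-y)\,dt\le\sigma-\delta.\tag{8}$$

For every $t$ we have $0\le y\le L$, and so
$$\psi+1-y=\max\{y(1-y/L),\,1-y\}\ge0.\tag{9}$$
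We also have
$$2\psi+1-y\ge\tfrac12(1-1/L).\tag{10}$$
Indeed, if $y\le1$, the maximum in (9) is at least $(1-1/L)\max(y,1-y)$. If $y\ge1$, then $\psi\ge1-1/L$, because $2y-y^2/L$ is increasing on $[0,L]$, and we add (9).

Multiply (9) and (10) by $w$, integrate, and use (8) together with $\int w\psi\le\Psi$. This gives
$$\delta\le\sigma+\Psi,\qquad\tfrac14\sigma(1-1/L)\le2\Psi+\sigma-\delta .$$
Thus $\delta(1-1/L)\le\sigma(1-1/L)+\Psi\le9\Psi+4(\sigma-\delta)$. ∎

### 3.3. Clustering in the unit ball

Put $g(z)=z^2\big(1-32(1-z)\big)$.

**Lemma 7.** *Let $Q$ be the Gram matrix of vectors $z_1,\dots,z_n$ of norm at most $1$. There is a cluster matrix $M$ with $M_{ij}\le(2Q_{ij}-1)_+$ for all $i,j$, and with $\Sigma(M)\ge\sum_{i,j}g(Q_{ij})$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $D_{ij}=1-Q_{ij}\ge0$. Note that $g(Q_{ij})\le0$ whenever $D_{ij}\ge1/32$. The identity
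$$2D_{ij}=|z_i-z_j|^2+(1-|z_i|^2)+(1-|z_j|^2)$$
shows that, for all $i,j,l$, not necessarily distinct,
$$D_{ij}\le2(D_{il}+D_{jl}).\tag{11}$$

For each $l$, define $x^l\in[0,1]^n$ by $x^l_i=(1-8D_{il})_+$. Its support is $T_l=\{i:D_{il}<1/8\}$. For $i,j\in T_l$, (11) gives
$$x^l_ix^l_j\le\tfrac12(x^l_i+x^l_j)=1-4D_{il}-4D_{jl}\le1-2D_{ij}=2Q_{ij}-1.\tag{12}$$
Define
$$\phi_l(i,j)=x^l_ix^l_j-g(Q_{ij})\,\mathbf 1[\,i\in T_l\text{ or }j\in T_l\,].$$
We claim that, for all $i,j,l$,
$$\phi_l(i,j)+\phi_i(j,l)+\phi_j(l,i)\ge0.\tag{13}$$

If $D_{ij},D_{il},D_{jl}$ are all at least $1/32$, each term is nonnegative. By symmetry we may therefore assume $D_{ij}<1/32$. If $D_{il},D_{jl}\ge1/8$, the first term is zero and the other two are nonnegative. So we may also assume $D_{il}<1/8$.

Now all three indicators equal $1$, and by (11) all three values $D_{ij},D_{il},D_{jl}$ are at most $5/16$. We have $x_i^lx_j^l\ge1-8D_{il}-8D_{jl}$, and similarly for the other two products. So the left side of (13) is at least the sum, over these three values $D$, of
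$$1-16D-(1-D)^2(1-32D)=D\big(32(1-D)^2-14-D\big).$$
This is nonnegative for $0\le D\le5/16$, because $32(11/16)^2>15$. The claim follows.

If every $T_l$ is empty, then every $g(Q_{ij})\le0$ and we take $M=0$. Otherwise, put $\Delta_l=\sum_{i,j}\phi_l(i,j)$. Summing (13) over all triples gives $\sum_l\Delta_l\ge0$. Since $\Delta_l=0$ when $T_l$ is empty, some $l$ has $T_l\ne\emptyset$ and $\Delta_l\ge0$. For this $l$,
$$\Sigma\big(x^l(x^l)^T\big)\ge\sum_{i\in T_l\text{ or }j\in T_l}g(Q_{ij}).$$
Apply the induction hypothesis to the vectors indexed outside $T_l$, extend the resulting matrix by zeros, and add $x^l(x^l)^T$. By (12), this gives the required $M$. ∎

### 3.4. Proof of Theorem 5

Apply Lemma 7 to $Q=CXC$. If $Q_{ij}>0$ then $Q_{ij}\le X_{ij}$, so $M_{ij}\le(2X_{ij}-1)_+$ for all $i,j$.

Fix $i,j$ and write $\gamma=c_ic_j\in(0,1]$, so that $Q_{ij}=\gamma X_{ij}$. Since $1-Q_{ij}=(1-\gamma)+\gamma(1-X_{ij})$,
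$$X_{ij}^2-g(Q_{ij})=X_{ij}^2\big(1-\gamma^2+32\gamma^2(1-\gamma)\big)-32\gamma Q_{ij}F_{ij}.$$
We have $2\gamma^2(1-\gamma)\le1-\gamma^2\le(1-c_i^2)+(1-c_j^2)$. Together with (4), this gives
$$X_{ij}^2-g(Q_{ij})\le17X_{ij}^2\big((1-c_i^2)+(1-c_j^2)\big)+64|X_{ij}||E_{ij}| .$$
Summing over $i,j$, and using Lemma 6 and Cauchy–Schwarz, we conclude that
$$\|X\|^2-\Sigma(M)\le34\sum_{i\in\mathcal L}\delta_i(1-1/L_i)+64\rho\|X\|\le(34\cdot26+64)\eta=948\eta .\qquad∎$$

## 4. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Let $X$ be PSD of rank at most $k$, and take $B,\rho,M$ from Theorem 5. For every $i,j$,
$$(X_{ij}-B_{ij})^2=\min\{X_{ij}^2,(X_{ij}-1)^2\}=X_{ij}^2-(2X_{ij}-1)_+ .$$
Considering the cases $A_{ij}=1$ and $A_{ij}=0$ separately, we get
$$(X_{ij}-A_{ij})^2\ge(X_{ij}-B_{ij})^2+(1-A_{ij})M_{ij}.$$
Sum over $i,j$ and apply (1) to each summand $x_ax_a^T$ of $M$. This yields
$$\|X-A\|^2\ge\rho^2+\frac{\Sigma(M)}\omega .$$

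Theorem 5 gives $\|X\|^2\le\Sigma(M)+1000\sqrt k\,\rho\|X\|$, which implies $\|X\|\le\sqrt{\Sigma(M)}+1000\sqrt k\,\rho$. By Cauchy–Schwarz,
$$\|X\|^2\le(\omega+10^6k)\Big(\frac{\Sigma(M)}\omega+\rho^2\Big)\le(\omega+10^6k)\,\|X-A\|^2 .$$
Lemma 4 now gives $R_k(G)\le\omega+10^6k$. ∎

*Proof of Theorem 3.* Apply Theorem 5 to $X=A_k$. Then $\|X\|^2\le2m$ and $\rho^2\le\|X-A\|^2\le2\varepsilon m$. Hence $\eta\le2m\sqrt{k\varepsilon}$ and $\|A-B\|^2\le8\varepsilon m$.

Let $K$ be the $0/1$ matrix with the same support as $M$. Off the diagonal, $K$ is the adjacency matrix of a disjoint union of cliques. Entrywise we have $M\le K\le B$, so (3) gives
$$\|B-K\|^2\le\Sigma(B)-\Sigma(M)\le953\eta .$$
Thus $A$ and $K$ differ in at most $8\varepsilon m+953\eta\le2000\sqrt{k\varepsilon}\,m$ entries. Each edge change accounts for two of them. ∎

**Sharpness of Theorem 3.** Let $k\ge2$ and take positive integers $a,b$ with $kb\le a\le b^2$. The vertices are $a$ copies of each basis vector $e_i\in\mathbb R^k$ and $b$ copies of each $e_i+e_j$ with $i<j$. Join two vertices when their inner product is positive.

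Then $m=\Theta(ka^2)$, and the Gram matrix $X$ satisfies $\|X-A\|^2=\Theta(k^2b^2)$. The first inequality in (2) gives $2m-s_k\le\|X-A\|^2$. So the hypothesis of Theorem 3 holds with $\varepsilon=\Theta(kb^2/a^2)$.

There are $\binom k2a^2b$ induced paths of the form $e_i,\ e_i+e_j,\ e_j$, and each pair of vertices lies in at most $a$ of them. Destroying them all requires at least $\binom k2ab=\Theta(\sqrt{k\varepsilon}\,m)$ edge changes.

## 5. The counterexamples

We write $\alpha(H)$ for the independence number of a graph $H$, and $A_H$ for its adjacency matrix.

**Proposition 8.** *For every prime power $q$ there are a graph $H$ on $q^6$ vertices and a PSD matrix $W$ of rank at most $q^5+q^2$ such that*
$$\alpha(H)\le\lceil24(q+1)\ln q\rceil\qquad\text{and}\qquad\|I+A_H+W\|^2\le6q^{10}.$$

*Proof.* **The label graph.** Let $\Gamma$ be the collinearity graph of a generalized quadrangle of order $(q,q^2)$. Such a quadrangle exists for every prime power $q$, and $\Gamma$ has the following standard properties [18].

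* It has $\nu=(q+1)(q^3+1)$ vertices and is regular of degree $q^3+q$.
* Any two distinct nonadjacent vertices have exactly $q^2+1$ common neighbours.
* Its eigenvalues on the orthogonal complement of the all-ones vector $\mathbf 1$ are $q-1$ and $-q^2-1$.

Define
$$\Lambda=\frac1{q+1}J+(q-1)I-A_\Gamma .$$
Then $\Lambda\mathbf 1=0$, and the eigenvalues of $\Lambda$ are $0$ and $q^2+q$. So $\Lambda$ is PSD. Its diagonal entries equal $q^2/(q+1)$, and therefore
$$\operatorname{rank}\Lambda=\frac{\operatorname{tr}\Lambda}{q^2+q}=\frac{q^5+q^2}{q^2+q},\qquad\frac{\|\Lambda\|^2}{\nu^2}=\frac{(q^2+q)\operatorname{tr}\Lambda}{\nu^2}=\frac{q^3}\nu<\frac1{q+1}.\tag{14}$$

**The construction.** The affine plane $\mathbb F_q^2$ has $q^2+q$ lines. Each line has $q$ points, each point is on $q+1$ lines, and any two points lie on exactly one line. Replace each point by a set of $q^4$ vertices, called its *fibre*. Say that a vertex lies on a line if its point does.

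For each line $\ell$ and each vertex $u$ on $\ell$, choose a label $\xi_\ell(u)\in V(\Gamma)$ uniformly at random. All these choices are independent. Define $H$ as follows.

* Each fibre is a clique.
* If $u$ and $v$ are in different fibres and $\ell$ is the line through them, then $u$ and $v$ are adjacent exactly when $\xi_\ell(u)$ and $\xi_\ell(v)$ are equal or adjacent in $\Gamma$.

Let $W_\ell(u,v)=\Lambda(\xi_\ell(u),\xi_\ell(v))$ if both $u$ and $v$ lie on $\ell$, and let $W_\ell(u,v)=0$ otherwise. Each $W_\ell$ is PSD of rank at most $\operatorname{rank}\Lambda$. By (14), $W=\sum_\ell W_\ell$ is PSD of rank at most $q^5+q^2$.

**The norm.** Put $\Omega=I+A_H+W$. Its entries are of three kinds.

1. Each diagonal entry equals $1+q^2$.

2. If $u\ne v$ are in the same fibre, then $\Omega_{uv}-1$ is a sum of $q+1$ independent, uniformly chosen entries of $\Lambda$. These have mean zero, so (14) gives $\mathbb E\,\Omega_{uv}^2<2$.

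3. If $u$ and $v$ are in different fibres on the line $\ell$, then $\Omega_{uv}$ is a uniformly chosen entry of $I+A_\Gamma+\Lambda=\frac1{q+1}J+qI$. Hence
$$\mathbb E\,\Omega_{uv}^2=\frac1{(q+1)^2}\Big(1+\frac{q^3+q^2+2q}{q^3+1}\Big)\le\frac{2+2/q}{(q+1)^2}=\frac2{q(q+1)}.$$

The expected sum of squares in one row is therefore at most
$$(q^2+1)^2+2(q^4-1)+\frac{2(q^6-q^4)}{q(q+1)}=5q^4-2q^3+2q^2-1\le5q^4 .$$
By Markov's inequality,
$$\Pr\big(\|\Omega\|^2>6q^{10}\big)\le5/6.\tag{15}$$

**Independent sets.** Consider $i\le q$ distinct, pairwise nonadjacent vertices of $\Gamma$. By inclusion–exclusion, the union of their closed neighbourhoods has size at least
$$i(q^3+q+1)-\binom i2(q^2+1)\ge\frac{i(q^3+1)}2=\frac{i\,\nu}{2(q+1)} .$$
So, for $j\le q$, the probability that $j$ independent uniform labels are distinct and pairwise nonadjacent is at most
$$\prod_{i=0}^{j-1}\Big(1-\frac i{2(q+1)}\Big)\le\exp\Big(-\frac1{2(q+1)}\binom j2\Big).\tag{16}$$

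Let $a=\lceil24(q+1)\ln q\rceil+1$, and fix a set $T$ of $a$ vertices of $H$. If two of them share a fibre, then $T$ is not independent. Otherwise, each line $\ell$ carries $j_\ell\le q$ vertices of $T$, and $\sum_\ell\binom{j_\ell}2=\binom a2$.

Labels belonging to different lines are independent. By (16), the probability that $T$ is an independent set is thus at most
$$\exp\Big(-\frac{a(a-1)}{4(q+1)}\Big)\le q^{-6a}.$$
It follows that
$$\Pr\big(\alpha(H)\ge a\big)\le\binom{q^6}aq^{-6a}\le\frac1{a!}<\frac16 .$$
Together with (15), this shows that some choice of labels has both required properties. ∎

*Proof of Theorem 2.* Take $H$ and $W$ from Proposition 8 with $q=2^{10}$. Put $\alpha=\alpha(H)$ and $b=6q^4$. Then
$$\alpha\le170515,\qquad\frac{|V(H)|}b=\frac{q^2}6>174762,\qquad1+\operatorname{rank}W\le k_0,$$
and $\|I+A_H+W\|^2\le b\,|V(H)|$.

Let $t=\lfloor k/k_0\rfloor$, so that $t\ge k/(2k_0)$ and $t\alpha<10^{-10}k\le r$. Let $H^*$ be the disjoint union of $t$ copies of $H$ and $r-t\alpha$ copies of the complete graph $K_b$. Let $G$ be the complement of $H^*$, and let $n$ be its order. Then $\omega(G)=\alpha(H^*)=r$. Also, $G$ is connected, because $H^*$ is disconnected.

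Let $W^*$ be block diagonal, with a block $W$ on each copy of $H$ and a zero block on each copy of $K_b$. Put $X=J+W^*$. This matrix is PSD and has rank at most $1+t\operatorname{rank}W\le k$. Since $\Sigma(W^*)\ge0$, we have $\|X\|^2\ge n^2$.

The matrix
$$X-A_G=I+A_{H^*}+W^*$$
is block diagonal, and the squared norm of each block is at most $b$ times its order. Hence $\|X-A_G\|^2\le bn$. By Lemma 4,
$$R_k(G)\ge\frac nb=r+t\Big(\frac{q^2}6-\alpha\Big)>r+4000t\ge r+10^{-12}k .$$
This proves the first assertion. For the second, take $k=k_0\le r$ and note that $s_r(G)\ge s_{k_0}(G)>(1-1/r)2m$. ∎

## 6. Concluding remarks

**All positive eigenvalues.** Let $G$ be the complement of the graph in Proposition 8. Lemma 4 with $X=J+W$ gives $R_n(G)\ge q^2/6$, while $\omega(G)=O(q\log q)$. So there is no constant $c$ such that all graphs satisfy $\sum_{\lambda_i>0}\lambda_i^2\le\big(1-\frac1{c\,\omega}\big)2m$.

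**Few eigenvalues.** By [4] and Theorem 2, there is a largest integer $k^*$ such that $R(k^*,r)=r$ for all large $r$, and $2\le k^*<2\cdot10^{15}$. Our results do not determine $k^*$. They also do not decide the Elphick–Linz–Wocjan inequality for small clique numbers such as $\omega=3$.

## References

1. N. Ailon, M. Charikar, A. Newman, Aggregating inconsistent information: ranking and clustering, *J. ACM* 55 (2008).
2. T. Ando, M. Lin, Proof of a conjectured lower bound on the chromatic number of a graph, *Linear Algebra Appl.* 485 (2015).
3. B. Bollobás, V. Nikiforov, Cliques and the spectral radius, *J. Combin. Theory Ser. B* 97 (2007), 859–865.
4. Coutinho, Liu, Spier, Tang, Zhang, proof of the Bollobás–Nikiforov conjecture (2026), as reported in [19].
5. G. Coutinho, T. J. Spier, S. Zhang, Conic programming to understand sums of squares of eigenvalues of graphs, arXiv:2411.08184.
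6. P. Delsarte, J.-M. Goethals, J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977).
7. C. Elphick, W. Linz, Symmetry and asymmetry between positive and negative square energies of graphs, *Electron. J. Linear Algebra* 40 (2024).
8. C. Elphick, W. Linz, P. Wocjan, Two conjectured strengthenings of Turán's theorem, *Linear Algebra Appl.* 684 (2024); arXiv:2101.05229.
9. M. Fickus, D. G. Mixon, J. C. Tremain, Steiner equiangular tight frames, *Linear Algebra Appl.* 436 (2012).
10. J.-M. Goethals, J. J. Seidel, Strongly regular graphs derived from combinatorial designs, *Canad. J. Math.* 22 (1970).
11. Z. Jin, A. Milojević, I. Tomon, S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.
12. H. Kumar, S. Pragada, Bollobás–Nikiforov conjecture for graphs with not so many triangles, arXiv:2407.19341.
13. H. Lin, B. Ning, B. Wu, Eigenvalues and triangles in graphs, *Combin. Probab. Comput.* 30 (2021).
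14. L. Liu, B. Ning, Unsolved problems in spectral graph theory, arXiv:2305.10290.
15. Y. Liu, Q. Tang, S. Zhang, A positive square-energy strengthening of Turán's theorem, arXiv:2607.18044.
16. T. S. Motzkin, E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, *Canad. J. Math.* 17 (1965).
17. V. Nikiforov, Some inequalities for the largest eigenvalue of a graph, *Combin. Probab. Comput.* 11 (2002).
18. S. E. Payne, J. A. Thas, *Finite Generalized Quadrangles*, 2nd ed., European Mathematical Society, 2009, Chapters 1 and 3.
19. C. Zhang, X. Yuan, A characterization of equality in the edge-localized Bollobás–Nikiforov inequality, arXiv:2610.36912.
20. S. Zhang, On the first two eigenvalues of regular graphs, *Linear Algebra Appl.* 686 (2024).
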